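# Squark production at threshold and improved squark mass limits in the MRSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Minimal R-symmetric Supersymmetric Standard Model (MRSSM), gluino exchange produces squarks in a P-wave. The one-loop threshold coefficient needed to resum this process beyond next-to-leading logarithms has been missing. We derive it analytically, with exact dependence on the squark, gluino and sgluon masses, for squark–squark production and for squark–antisquark production with unequal flavours. We also prove two lower bounds on the tree-level rate, which allow the full ATLAS Run 2 result to be carried over to the MRSSM. For degenerate squarks and a massless lightest superpartner, and under stated reinterpretation assumptions, the limit for a 5 TeV gluino rises from 1.7 TeV to 1.9 TeV. It stays at or above 1.85 TeV however heavy the gluino is.

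## 1 Introduction

LHC limits on superpartners depend on how supersymmetry is realised. In the MRSSM [1], a continuous R-symmetry makes the gluino a Dirac fermion and adds colour-octet scalars, the sgluons. Several production channels of the minimal model (MSSM) are then absent, so lighter squarks are allowed [2].

The squark cross sections of the MRSSM were computed at next-to-leading order (NLO) in ref. [3]. Diessner, Kalinowski, Kotlarski and Stöckinger [4] used them to obtain $m_{\tilde q}>1.7$ TeV for eight degenerate squarks, a 5 TeV gluino and a massless lightest superpartner (LSP). Their main uncertainties were the sgluon mass and the unknown next-to-next-to-leading logarithmic (NNLL) corrections.

Borschensky et al. [5] have since reached NNLL accuracy for the S-wave channels of gluon fusion. All gluino-mediated channels are P-waves and were left at NLL, without a matching coefficient. ATLAS has excluded squarks below 1.85 TeV in a simplified model with no gluino [6]. Agashe et al. [7] have added gluino exchange to that limit, but restrict their analysis to Majorana gluinos. We know of no update of the MRSSM limit.

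This paper has three results:

1. The one-loop P-wave matching coefficient, eqs. (2.16) and (2.18). It is the counterpart of the MSSM S-wave coefficients of ref. [8].
2. Two lower bounds on the tree-level rate, eqs. (2.3) and (2.4).
3. Stronger mass limits, eqs. (3.1) and (3.3).

The first two are analytic results at the stated order. The third reinterprets published numbers and depends on the assumptions in section 2.5. No events were simulated.

Section 2 contains the model and the derivations, section 3 the limits, and section 4 our conclusions.

## 2 Squark production in the MRSSM

### 2.1 The coloured sector

We write $m$ for the squark mass and $M>m$ for the gluino mass. The scalar and pseudoscalar sgluons have $m_s^2=m_O^2+4M^2$ and $m_p^2=m_O^2$. Apart from gauge and quartic couplings, the vertices we need are [3, 9]

$$
\begin{aligned}
\mathcal L\supset{}&-\sqrt2\,g\left(\tilde q_L^\dagger T^a\,\bar{\tilde g}^aP_Lq-\tilde q_R^\dagger T^a\,\overline{q^c}P_R\tilde g^a+\text{h.c.}\right)\\
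&-2gM\,O_s^a\left(\tilde q_L^\dagger T^a\tilde q_L-\tilde q_R^\dagger T^a\tilde q_R\right)
+g\,\bar{\tilde g}\,T^a_{\rm adj}\left(O_s^a+i\gamma_5O_p^a\right)\tilde g .
\end{aligned}\tag{2.1}
$$

As in ref. [4], electroweak production is neglected.

### 2.2 Tree-level production and two lower bounds

Let $\sigma_0$ be the cross section of the simplified model, in which squarks are produced only through gluons. Gluon fusion is the same in the MRSSM.

For $q_i\bar q_j\to\tilde q_a\tilde q_b^\dagger$, with squarks of one chirality and flavour mixing matrix $W$, the averaged squared amplitude follows from ref. [10] by dropping the Majorana mass insertion:

$$
\overline{|\mathcal M|^2}=g^4\hat s\,p_T^2\left[\frac{4\delta_{ij}\delta_{ab}}{9\hat s^2}+\frac{4\delta_{ij}\delta_{ab}|W_{ai}|^2}{27\hat s(M^2-t)}+\frac{2|W_{ai}W_{bj}|^2}{9(M^2-t)^2}\right].\tag{2.2}
$$

The first term is the simplified model. The others are non-negative because $t<0$. Hence

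$$
d\sigma^{\rm MRSSM}\ge d\sigma_0+d\sigma_{\tilde q\tilde q}\ge d\sigma_0\tag{2.3}
$$

at every point of phase space, for any gluino mass and any mixing. The inequality therefore survives arbitrary cuts.

We next bound $\sigma_{\tilde q\tilde q}$ for degenerate squarks. Let $p$ and $\beta$ be the squark momentum and velocity in the partonic frame. The cross section for $qq\to\tilde q_L\tilde q_R$ is

$$
\hat\sigma=\frac{8\pi\alpha_s^2}{27}\,\beta p^2\int_{-1}^1 d\cos\theta\;\frac{\tfrac34\sin^2\theta}{\left(M^2+m^2+2p^2-\sqrt{\hat s}\,p\cos\theta\right)^2}.
$$

Following ref. [7], define $\sigma_5$ by $\sigma_{\tilde q\tilde q}\to\sigma_5m^4/M^4$ for $M\to\infty$. With the quark–quark luminosity $\mathcal L_{qq}\ge0$ at a fixed scale, put

$$
G_\nu(m^2)=\int_{4m^2}\frac{d\hat s}{\sqrt{\hat s}}\,\mathcal L_{qq}\left(\frac{\hat s}4-m^2\right)^\nu,\qquad
\bar p^2=\sup_{m'\ge m}\frac{G_{3/2}(m'^2)}{G_{1/2}(m'^2)} .
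$$

The ratio $G_{3/2}/G_{1/2}$ is the mean of $p^2$ with S-wave weight, which is quoted in ref. [7]. We claim that for every $M$

$$
\sigma_{\tilde q\tilde q}\ge\frac{\sigma_5\,m^4}{\left(M^2+m^2+\frac{10}3\bar p^2\right)^2}.\tag{2.4}
$$

To prove this, note that $\sigma_{\tilde q\tilde q}/(\sigma_5m^4)$ is the mean of $(M^2-t)^{-2}$ with weight $\mathcal L_{qq}\,\beta p^2\sin^2\theta$. By Jensen's inequality it is at least $(M^2+m^2+2G_{5/2}/G_{3/2})^{-2}$. Since $dG_\nu/dm^2=-\nu G_{\nu-1}$,

$$
G_{5/2}(m^2)=\tfrac52\int_{m^2}^\infty G_{3/2}\le\tfrac52\,\bar p^2\int_{m^2}^\infty G_{1/2}=\tfrac53\,\bar p^2\,G_{3/2}(m^2),
$$

which gives eq. (2.4).

### 2.3 The one-loop amplitude at threshold

**Kinematics.** Consider $q_L(p_1)\,q_R(p_2)\to\tilde q_L(k_1)\,\tilde q_R(k_2)$, with the legs numbered 1 to 4. We take all twelve squarks degenerate and set $m=1$. The top mass is kept only in the definition of the five-flavour coupling.

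Write $k_{1,2}=\frac12(p_1+p_2)\pm k$ and $q=p_1-k_1$. Chirality makes the amplitude proportional to $\bar v(p_2)\not{k}P_Lu(p_1)$, which involves only the transverse part of $k$. We may thus take $k$ transverse and work to first order in it, with $\hat s=4$ and $q^2=-1$.

The threshold coefficient comes from the hard region [11], in which the integrand is expanded in $k$ before integrating in $d=4-2\epsilon$ dimensions. We use Feynman gauge and the measure $\int_\ell=\mu^{2\epsilon}e^{\gamma_E\epsilon}\int d^d\ell/(i\pi^{d/2})$. Real parts are understood throughout. We abbreviate

$$
\begin{gathered}
\Delta=1+M^2,\quad w=1/\Delta,\quad L=\ln M^2,\quad b_\pm=(1\pm M^2)\ln(1\pm M^{-2}),\quad\delta=b_+-b_-,\\
U=\frac1\epsilon+\ln\mu^2,\qquad E=\left(\frac1{\epsilon^2}-\frac{\pi^2}{12}\right)\left(\frac{\mu^2}4\right)^\epsilon,\\
\chi(v)=-\int_0^v\frac{\ln y\,dy}{1-y^2},\qquad\chi_1=\chi\!\left(\frac1{M^2}\right),\qquad\chi_2=\chi\!\left(\frac2{M^2-1}\right).
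\end{gathered}
$$

Without couplings and colour, the tree amplitude is $w\,\bar v\not{k}P_Lu$. Each diagram below is divided by it.

**Diagrams and colour.** Let the pair be in the representation $I$, with Casimir $C_I$, and put $c=C_I/2-C_F$. With all colour charges outgoing, colour conservation and octet exchange give

$$
\mathbf T_1\!\cdot\!\mathbf T_2=\mathbf T_3\!\cdot\!\mathbf T_4=c,\quad
\mathbf T_1\!\cdot\!\mathbf T_3=\tfrac32-C_F,\quad
\mathbf T_1\!\cdot\!\mathbf T_4=-c-\tfrac32,\quad
\mathbf T_{1,3}\!\cdot\!\mathbf T_{\tilde g}=-\tfrac32 .
$$

Gluon exchange between two lines gives boxes $B_{ij}$ and vertex corrections $V_{ij}$. Exchange of $O_s$ gives a squark–squark box $B_s$ and a squark–gluino vertex $V_s$. The graph with a quartic squark coupling is independent of $k$ and vanishes. Vertex corrections with an additional gluino are forbidden by R-charge and chirality.

Including mirror diagrams, the amplitude is the tree amplitude times $1+\frac{\alpha_s}{4\pi}A_I$, where

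$$
A_I=c\,(B_{12}+B_{34}+B_s)-(2c+3)B_{14}+(3-2C_F)V_{13}-3(V_{1g}+V_{3g}+V_s)+S+Z.\tag{2.5}
$$

Here $S$ is the gluino self-energy contribution, and $Z$ collects external legs and coupling renormalisation.

Now replace $(q_R,\tilde q_R)$ by $(\bar q'_L,\tilde q'^\dagger_L)$, with $q'\ne q$. The spinor chain is unchanged. So is the sgluon coupling of leg 4 when written in terms of $\mathbf T_4$, and there are no annihilation graphs. Equation (2.5) therefore covers $I=\mathbf 1,\mathbf 8$ in that process, as well as $I=\bar{\mathbf 3},\mathbf 6$ in squark–squark production.

**Integrals.** The denominators are

$$
\begin{gathered}
D_0=\ell^2,\qquad D_1=(\ell-p_1)^2,\qquad D_2=(\ell+p_2)^2,\\
D_3=(\ell+k_1)^2-1,\qquad D_4=(\ell-k_2)^2-1,\qquad D_g=(\ell-q)^2-M^2 .
\end{gathered}
$$

At $k=0$ they obey

$$
\Delta=\tfrac12(D_1+D_2)-D_g=D_0+D_1-D_4-D_g,\tag{2.6}
$$

which reduces boxes to triangles. Write $\langle ij\cdots\rangle=\int_\ell 1/(D_iD_j\cdots)$ at $k=0$. The standard integrals are

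$$
\begin{gathered}
\langle01\rangle=0,\qquad\langle12\rangle=\langle14\rangle=U+2-\ln4,\\
\langle0g\rangle=U-L+2-b_+,\qquad\langle1g\rangle=U-L+2-b_-,\\
\langle012\rangle=\tfrac14\left(E-\tfrac12\pi^2\right),\qquad\langle014\rangle=-\tfrac14E .
\end{gathered}
$$

For the others, give $D_1,D_4,D_g$ the Feynman parameters $x,\ \lambda(1-u),\ \lambda u$. The combined denominator is

$$
F=\lambda\,[h(1-2u)+u\Delta],\qquad h=2x+\lambda .
$$

On $x+\lambda\le1$, the variable $h$ has density $\frac12(1-|1-h|)$, so

$$
\int dx\,d\lambda\left\{\frac1h,\ \frac1{\Delta-h},\ \ln(\Delta-h)\right\}
=\left\{\ln2,\ \frac\delta2,\ \frac L2+\frac{\Delta\delta+2b_--3}4\right\}.\tag{2.7}
$$

Triangles containing both $D_4$ and $D_g$ lead to

$$
\int_0^1 du\,\frac\lambda F=\phi(h)\equiv\frac{\ln[(\Delta-h)/h]}{\Delta-2h}.
$$

The substitution $y=h/(\Delta-h)$ gives $\langle04g\rangle=-\chi_1$ and $\langle04g\rangle+\langle14g\rangle=-\chi_2$. We also define $\tau=\Delta\int_0^1d\lambda\,(1-\lambda)\phi(\lambda)$. Both $\tau$ and the divergent triangle $\langle01g\rangle$ will cancel.

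**Quark–quark box.** The denominator is $D_0D_1D_2D_g$. Between the spinors, the numerator is

$$
\gamma^\mu(\not{p}_2+\not{\ell})(\not{q}-\not{\ell})(\not{p}_1-\not{\ell})\gamma_\mu
\to-2\left[(4+D_0-D_1-D_2+\ell_\perp^2)\not{k}+\tfrac12(D_1+D_2)\not{\ell}_\perp\right].
$$

We have dropped terms that are $O(\epsilon)$ times a finite integral. Now expand $1/D_g$ in $k$ and average, $2(\ell\cdot k)\not{\ell}_\perp\to\ell_\perp^2\not{k}$. This gives

$$
B_{12}=-2\Delta\left[4\langle012g\rangle+\langle12g\rangle-2\langle01g\rangle-\Delta\,\partial_\Delta(wJ)\right],\qquad
wJ=\int_\ell\frac{\ell_\perp^2}{D_0D_1D_2D_g}.
$$

By eq. (2.6), $\langle012g\rangle=w(\langle01g\rangle-\langle012\rangle)$ and $\langle12g\rangle=w(\langle1g\rangle-\langle12\rangle)$. In the same way

$$
J=\int dx\,d\lambda\,\ln\frac{4x}{\Delta-h}=\ln2-\frac L2-\frac{\Delta\delta+2b_-}4,\qquad\partial_\Delta J=-\frac\delta2 .
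$$

Therefore

$$
B_{12}=2E-\pi^2+4(\Delta-2)\langle01g\rangle+3(L-\ln4+b_-)-\tfrac12\Delta\delta.\tag{2.8}
$$

**Quark–squark box.** The denominator is $D_0D_1D_4D_g$ and the numerator is

$$
-(\not{q}-\not{\ell})(\not{p}_1-\not{\ell})(2\not{k}_2-\not{\ell})\to4\not{k}+2D_4\not{k}+2\not{\ell}_\perp+D_1(\not{k}+\not{\ell}_\perp).
$$

The Feynman shift sends $\ell_\perp\to-\lambda k$. By eqs. (2.6) and (2.7), the four terms contribute

$$
E-4\chi_2-4\langle01g\rangle,\qquad2\Delta\langle01g\rangle,\qquad
-2\Delta\int\frac{dx\,d\lambda}{h(\Delta-h)}=-\ln4-\delta,\qquad-\tau .
$$

Their sum is

$$
B_{14}=E+2(\Delta-2)\langle01g\rangle-4\chi_2-\ln4-\delta-\tau.\tag{2.9}
$$

**Squark–squark box.** The denominator is $D_0D_3D_4D_g$ and the numerator is

$$
(2k_1+\ell)\cdot(2k_2-\ell)\,(\not{q}-\not{\ell})=(4+D_0-D_3-D_4)(\not{q}-\not{\ell}).
$$

The $D_0$ term is independent of $k$ after a shift, and vanishes. The $D_3$ and $D_4$ terms each give $-\tau$.

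In the first term, $\not{q}-\not{\ell}\to-x_0\not{k}$, where $x_0$ is the gluon parameter. The combined denominator is $F$ at $x=0$, with $\lambda(1-u)$ now the modulus of the difference of the two squark parameters. Integrating over $0<x_0<1-\lambda$ and over $u$ gives

$$
-2\Delta\,\mu^{2\epsilon}\int_0^1d\lambda\,\frac{(1-\lambda)^2}{\lambda^{1+\epsilon}}\;\frac{\lambda^{-1-\epsilon}-(\Delta-\lambda)^{-1-\epsilon}}{\Delta-2\lambda}.
$$

The singular part of the integrand is

$$
w\lambda^{-2-2\epsilon}+2w(w-1)\lambda^{-1-2\epsilon}-w^{2+\epsilon}\lambda^{-1-\epsilon},
$$

and the remainder at $\epsilon=0$ is $(1-w)^2/(\Delta-\lambda)$. Hence

$$
B_{34}=-2U+2-2w\ln w-2(1-w)^2b_+-2\tau.\tag{2.10}
$$

**Gluon vertex corrections.** The three integrands, acting on $P_Lu(p_1)$, are

$$
-\frac{(\not{p}_1-\not{\ell})(2\not{k}_1-\not{\ell})}{D_0D_1D_4},\qquad
-\frac{\gamma^\mu(\not{q}-\not{\ell}+M)(\not{p}_1-\not{\ell})\gamma_\mu}{D_0D_1D_g},\qquad
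\frac{(2\not{k}_1+\not{\ell})(\not{q}-\not{\ell}+M)}{D_0D_3D_g}.
$$

They can be evaluated at $k=0$. Each has the form $X+Y\not{q}$, and the adjacent gluino propagator turns this into the factor $X+MY$.

- The first numerator reduces to $4-D_0+2D_4$.
- The second reduces to $2(D_g+D_1+M^2-1)-2\epsilon\ell^2+2M\not{\ell}$. Its vector integral is $-\frac12\delta\not{q}$ by eq. (2.7).
- The third reduces to $-D_3-(2-\lambda)(1+M\not{q})$ after the Feynman shift.

Thus

$$
\begin{aligned}
V_{13}&=E+U+2-\ln4,\\
V_{1g}&=-2(\Delta-2)\langle01g\rangle-2\langle0g\rangle+2+M^2\delta,\\
V_{3g}&=-\langle0g\rangle+\Delta\chi_1+\tau .
\end{aligned}\tag{2.11}
$$

**Sgluon exchange.** These graphs have the denominators of $B_{34}$ and $V_{3g}$, with $D_0\to\ell^2-m_s^2$. By eq. (2.1) their numerators are $4M^2(\not{q}-\not{\ell})$ and $2M(\not{q}-\not{\ell}+M)$. With $n=(1-\lambda)m_s^2$, the same parametrisations give the finite integrals

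$$
\begin{aligned}
B_s&=-\frac{4M^2\Delta}{m_s^4}\int_0^1\frac{d\lambda}{\Delta-2\lambda}\,\Big[F\ln(1+n/F)\Big]_{F=\lambda^2}^{F=\lambda(\Delta-\lambda)},\\
V_s&=-2M^2\int_0^1d\lambda\,\frac{2-\lambda}{\Delta-2\lambda}\,\ln\frac{\lambda(\Delta-\lambda)+n}{\lambda^2+n}.
\end{aligned}\tag{2.12}
$$

**Gluino self-energy.** For a fermion of mass $m_1$ and a boson of mass $m_2$, let

$$
\mathcal B_j(q^2;m_1,m_2)=-\int_0^1dy\,y^j\ln\frac{|(1-y)m_1^2+ym_2^2-y(1-y)q^2|}{M^2}.
$$

Suppressing the argument $q^2$, the finite corrections to the octino kinetic term, the gaugino kinetic term and the Dirac mass are

$$
\begin{aligned}
\Sigma_o&=3\,[2\mathcal B_1(M,0)-1+\mathcal B_1(M,m_s)+\mathcal B_1(M,m_p)],\\
\Sigma_g&=\Sigma_o+12\,\mathcal B_1(0,1),\\
\Sigma_M&=3\,[4\mathcal B_0(M,0)-2-\mathcal B_0(M,m_s)+\mathcal B_0(M,m_p)].
\end{aligned}
$$

Only the gaugino component couples to quarks. Put $\Pi=2\Sigma_M-\Sigma_g-\Sigma_o$. Inverting the propagator, with $M$ the on-shell mass, gives

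$$
S=-12(U-L)+\hat S,\qquad\hat S=-\Sigma_g(-1)-(1-w)\,[\Pi(-1)-\Pi(M^2)].\tag{2.13}
$$

**Renormalisation.** We take the on-shell field constants and the coupling counterterm from eqs. (4.1), (4.2) and (4.10)–(4.12) of ref. [3]. They include the supersymmetry-restoring term, which contributes $4-C_F$ here. In our notation,

$$
\begin{aligned}
Z={}&C_F\left[-3(U-L)-2\mathcal B_1(0;M,1)+2\Delta(b_--1)-z_s-1\right]\\
&+7\ln\mu^2+\tfrac23\ln\frac{\mu^2}{m_t^2}-5L-\ln\frac{m_sm_p}{M^2}+4,\qquad
z_s=4M^2\int_0^1d\lambda\,\frac{\lambda(1-\lambda)}{\lambda^2+n}.
\end{aligned}\tag{2.14}
$$

**Result.** Inserting eqs. (2.8)–(2.14) into eq. (2.5) gives

$$
A_I=-2C_FE-(3C_F+C_I)\,U+7\ln\mu^2+\tfrac23\ln\frac{\mu^2}{m_t^2}+f_I,\tag{2.15}
$$

where $f_I=C_Ff_F+c\,f_c+f_0$ and

$$
\boxed{\begin{aligned}
f_F&=3L-5+2\ln4-2\mathcal B_1(0;M,1)+2\Delta(b_--1)-z_s,\\
f_c&=3L+2-\pi^2-\ln4+2w(2-w)b_++b_--\tfrac12\Delta\delta+8\chi_2-2w\ln w+B_s,\\
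f_0&=22-2L-9b_++3(1-M^2)\delta+12\chi_2-3\Delta\chi_1-3V_s-\ln\frac{m_sm_p}{M^2}+\hat S .
\end{aligned}}\tag{2.16}
$$

**Checks.** The poles of eq. (2.15) are the universal ones for two massless quarks and a heavy pair at rest [12]. In particular, the mass-dependent pole of $\langle01g\rangle$ cancels among three diagrams.

For $m_O\to\infty$, $f_I$ grows as $2\ln(m_O^2/M^2)$. This is the super-oblique logarithm of a split octet multiplet [13].

For $M\to\infty$ at fixed $m_O/M$, $f_I$ behaves as $(\frac32C_I-5)L$. The term $-5L$ runs $\alpha_s$ from $m$ to $M$ with the correct coefficient for QCD with six quarks and twelve squarks. The other term vanishes for the singlet, as it must for a product of conserved currents.

We also evaluated this limit separately, by expanding the integrands in the two momentum regions:

| Diagram | $\ell\sim m$ | $\ell\sim M$ |
|---|---|---|
| $B_{12}$ | $2E-\pi^2+3(U-\ln4)+8$ | $(U-L)-\frac32$ |
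| $B_{14}$ | $E-\frac12U-\ln4-\frac32$ | $\frac52(U-L)+\frac{11}4$ |
| $B_{34}$ | $-3U-3$ | $(U-L)+\frac32$ |
| $V_{1g}$ | $0$ | $-4(U-L)-1$ |
| $V_{3g}$ | $\frac32U+\frac72$ | $-\frac52(U-L)-\frac{11}4$ |

Each row sums to the limit of the closed form, using $\Delta\langle01g\rangle\to U-L+1$, $\Delta\chi_1\to L+1$ and $\tau\to\frac12L+\frac34$. For the singlet, the $\ell\sim m$ column and $V_{13}$ combine in eq. (2.5) to

$$
-C_F\left[2E-\pi^2+3(U-\ln4)+8\right]-4C_F .
$$

This is the timelike quark form factor plus the known threshold constant for the vector current of two scalars [14].

### 2.4 The hard-matching coefficient

Near threshold, a real gluon has energy $\omega\sim m\beta^2$. The eikonal emission amplitude scales as $\beta/\omega$, and all other terms are smaller by a factor $\beta$. The real correction is therefore given by the usual soft function, as in the P-wave treatment of stops in ref. [15].

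For Mellin moments in $4m^2/\hat s$, this function is [12]

$$
1+\frac{\alpha_s}{4\pi}\left[2C_F\left(\Lambda^2+\frac{\pi^2}6\right)-2C_I(\Lambda-2)\right],\qquad
\Lambda=2\ln\frac{2m}{\mu Ne^{\gamma_E}} .
$$

Coulomb exchange multiplies the Born cross section, which is proportional to $\beta^3$, by $1-c\pi\alpha_s/(2\beta)$. The virtual correction is $\alpha_s/2\pi$ times the finite part of eq. (2.15). At $\mu=m$, and up to terms vanishing for large $N$, we obtain

$$
\frac{\tilde\sigma_I^{\rm NLO}}{\tilde\sigma_I^{\rm LO}}=1+\frac{\alpha_s}\pi\left[2C_F\ln^2N+\big(C_I+4C_F(\gamma_E-\ln2)\big)\ln N-\tfrac23\pi^{3/2}c\sqrt N+\mathcal C_I\right],\tag{2.17}
$$

with

$$
\boxed{\mathcal C_I=\frac{f_I}2+C_F\left(\frac{\pi^2}6+2\gamma_E^2-4\gamma_E\ln2\right)+C_I(1+\gamma_E-\ln2)+\frac13\ln\frac{m^2}{m_t^2}.}\tag{2.18}
$$

This is the process-dependent input that the NNLL formula of ref. [5], eq. (3.2) there, lacks for these channels. All-order factorisation for P-waves has not been fully established at NNLL [16]. We do not prove it, and eq. (2.17) does not depend on it.

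As an example, take $m=2$ TeV, $M=5$ TeV, $m_O=10$ TeV and $m_t=172$ GeV. Then

$$
\begin{gathered}
b_+=1.0760,\quad b_-=0.9154,\quad\chi_1=0.4562,\quad\chi_2=0.7746,\\
B_s=-0.05,\quad V_s=-0.62,\quad z_s=0.23,\quad\hat S=2.16 .
\end{gathered}
$$

These give $f_F=0.89$, $f_c=3.82$ and $f_0=7.77$, and hence:

| $I$ | $\bar{\mathbf 3}$ | $\mathbf 6$ | $\mathbf 1$ | $\mathbf 8$ |
|---|---|---|---|---|
| $c$ | $-2/3$ | $1/3$ | $-4/3$ | $1/6$ |
| $\mathcal C_I$ | 7.0 | 10.6 | 4.5 | 10.0 |

The Born weights of $\bar{\mathbf 3}$ and $\mathbf 6$ are $2/3$ and $1/3$. For $\alpha_s=0.081$, the hard coefficient alone raises squark–squark production by 21%.

### 2.5 Inputs and uncertainties of the reinterpretation

ATLAS excludes eight degenerate squarks decaying to a quark and a massless LSP for $m<1.85$ TeV, at 95% CL with 139 fb$^{-1}$ [6]. We carry this over to the MRSSM under four assumptions.

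**(a) Additional signal.** Adding signal events does not undo an exclusion, and higher orders preserve the ordering (2.3). The first part is automatic for a counting region, but is an assumption for a multi-bin fit.

**(b) Efficiencies.** The cross-section limit at 1.85 TeV remains valid for squarks up to 200 GeV heavier, and also applies to $\tilde q\tilde q$ events. Ref. [4] found the model dependence of the efficiencies to be unimportant. Moreover, isotropic decays give

$$
\langle p_{T,\rm jet}^2\rangle=\frac{m^2}6+\frac{p_T^2}3,\qquad
\langle (E_T^{\rm miss})^2\rangle=\frac{m^2}3+\frac{p_T^2}6,
$$

so heavier or faster squarks give harder events on average.

**(c) Parton luminosities.** We use published values at $\sqrt S=14$ TeV, assume that they vary smoothly with $m$, and rescale them to 13 TeV at fixed $m/\sqrt S$. A mass of 2 TeV then corresponds to 1.86 TeV.

- Section 3.1 of ref. [7] gives $\sigma_5/\sigma_0=13^2\times0.50\approx85$ at 2 TeV and $22^2\times0.28\approx136$ at 3 TeV. Both cross sections are the same for Dirac and Majorana gluinos. We use the lower value 80.
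- The same section gives $G_{3/2}/G_{1/2}=2.5,\ 3.0,\ 3.0$ TeV$^2$ at $m=2,\ 3,\ 4$ TeV. The ratio vanishes at the kinematic limit. We take 3.2 TeV$^2$ as its maximum, so that $\frac{10}3\bar p^2=9.2$ TeV$^2$ at 13 TeV.
- The NLO cross section for a colour-triplet scalar falls by a factor 2.82–2.95 between 1.8 and 2.0 TeV, and its logarithmic slope flattens as the mass grows [17]. After rescaling, we take $\sigma_0$ to fall by at most a factor $e$ per 0.17 TeV.

**(d) Higher orders.** Let $\kappa=K_{\tilde q\tilde q}/K_0$ be the ratio of the K-factors of $\sigma_{\tilde q\tilde q}$ and $\sigma_0$. We assume $\kappa\ge0.5$.

Ref. [17] gives $K_0=2.07$ at the corresponding mass, so this assumption needs almost no enhancement of squark–squark production. Equation (2.17) indicates a sizeable one. The slope of $m^2\sigma_5$ selects

$$
N\approx1+\frac{3m^2G_{1/2}}{2G_{3/2}}\approx3.4,
$$

where $K_{\tilde q\tilde q}\approx1.4$ and $\kappa\approx0.7$. This is only an estimate, since it omits terms suppressed at large $N$ and differences between parton sets. We therefore quote our limit for $\kappa=0.5$.

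## 3 Limits on the squark mass

We consider scenario A of ref. [4]: eight degenerate squarks, each decaying to a quark and a massless LSP.

### 3.1 Arbitrary gluino mass

By eq. (2.3), the MRSSM yields at least as many events as the simplified model in every signal region. Assumption (a) alone then gives

$$
m_{\tilde q}>1.85\ \text{TeV}\qquad(\text{any }m_{\tilde g}>m_{\tilde q}).\tag{3.1}
$$

No gluino-independent limit from this search can be stronger, because the tree-level rates coincide for $M\to\infty$.

### 3.2 Gluino masses of a few TeV

Combining eqs. (2.3) and (2.4) with assumptions (a)–(d), a mass above 1.85 TeV is excluded if

$$
1+\frac{80\,\kappa\,m^4}{(M^2+m^2+9.2)^2}\ \ge\ \exp\frac{m-1.85}{0.17},\tag{3.2}
$$

with masses in TeV. The logarithmic derivative of the left side is below $4/m$, which is less than $1/0.17$. The excluded masses therefore form an interval.

For $M=5$ and $m=1.9$, the condition reads $1+0.729\,\kappa\ge1.342$. It holds for $\kappa\ge0.47$, so

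$$
\boxed{m_{\tilde q}>1.9\ \text{TeV}\qquad(m_{\tilde g}=5\ \text{TeV}),}\tag{3.3}
$$

compared with 1.7 TeV in ref. [4]. For other gluino masses, eq. (3.2) gives the following limits in TeV:

| $m_{\tilde g}$ [TeV] | 3 | 4 | 5 | 10 |
|---|---|---|---|---|
| $\kappa=0.5$ | 1.99 | 1.94 | 1.90 | 1.86 |
| $\kappa=0.7$ | 2.03 | 1.97 | 1.92 | 1.86 |

The limits depend only weakly on the normalisation of the squark–squark rate. At $M=5$ TeV, a 40% change moves the limit by about 20 GeV. We have left out gluino production and the gluino terms of eq. (2.2), all of which add signal.

## 4 Conclusions and outlook

We have derived the one-loop P-wave hard-matching coefficient of the MRSSM for squark–squark production and for squark–antisquark production with unequal flavours. It is exact in the gluino and sgluon masses. At the benchmark point it is positive in all four colour channels, and it raises the squark–squark rate by about a fifth.

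Two inequalities for the tree-level rate carry the ATLAS Run 2 result over to the MRSSM. For a 5 TeV gluino, the squark limit rises from 1.7 to 1.9 TeV. Of this gain, 150 GeV follows from the newer search together with eq. (2.3). The rest comes from squark–squark production and also relies on assumptions (b)–(d).

A detector-level recast would test these assumptions and recover the signal we have discarded. On the theoretical side, eq. (2.18) can be inserted into the resummation of ref. [5]. Equal-flavour $q\bar q$ annihilation and the antisymmetric octet in gluon fusion involve further diagrams and are not treated here.
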